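# A short proof of Wong's theorem on average canonical heights, and of his conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a non-split elliptic curve over $\mathbb Q(T_1,\dots,T_n)$. Wong proved that the average of $\hat h_{E_\omega}(P_\omega)/h(\omega)$ over $\omega\in\mathbb Q^n$ has a positive lower bound that is uniform in the non-torsion point $P$ and depends only on the discriminant. We give a short elementary proof. It also shows that the average converges to $\hat h_E(P)$, as Wong conjectured.

## 1. Introduction

Let $K=\mathbb Q(T_1,\dots,T_n)$ with $n\ge1$, and let
$$E:\ y^2=x^3+Ax+B,\qquad A,B\in\mathbb Z[T_1,\dots,T_n],\qquad \Delta=-16(4A^3+27B^2)\neq0 .$$
As in [W1], we take the equation to be *minimal*: no nonconstant $g\in\mathbb Q[T]$ satisfies both $g^4\mid A$ and $g^6\mid B$. The curve is *split* if it is $K$-isomorphic to a curve defined over $\mathbb Q$.

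Write $\omega\in\mathbb Q^n$ as $(u_1/u_0,\dots,u_n/u_0)$, with $u\in\mathbb Z^{n+1}$ primitive and $u_0>0$. Put $H(\omega)=\|u\|=\max|u_i|$ and $h=\log H$. We use the same letters for the usual heights on $\mathbb P^1(\mathbb Q)$.

Similarly, put $T_i=U_i/U_0$ and write $f\in K$ as a quotient of coprime forms in $\mathbb Z[U_0,\dots,U_n]$ of the same degree. This degree is $\deg f$. For polynomials it is the total degree. We set $\deg0=\deg\infty=0$ and $x(O)=\infty$.

The canonical heights on a smooth fibre $E_\omega$ and on $E$ are
$$\hat h_\omega(Q)=\lim_{j\to\infty}4^{-j}h(x(2^jQ)),\qquad \hat h_E(P)=\lim_{j\to\infty}4^{-j}\deg x(2^jP).$$
Both are nonnegative quadratic forms [L, Ch. 5]. The other common normalization halves both, and so halves the lower bounds below.

For $P\in E(K)$ let
$$\Omega_P(X)=\{\omega\in\mathbb Q^n:\ 1<H(\omega)\le X,\ \Delta(\omega)\ne0,\ P_\omega\text{ is defined}\},$$
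$$\operatorname{Av}_P(X)=\frac1{\#\Omega_P(X)}\sum_{\omega\in\Omega_P(X)}\frac{\hat h_\omega(P_\omega)}{h(\omega)} .$$

Our aim is the main theorem of [W1], here with an explicit constant.

**Theorem 1.** *Suppose $E$ is not split. Let $\delta=\deg\Delta$ and $N=\operatorname{lcm}(1,2,\dots,12\delta)$. Then every non-torsion $P\in E(K)$ satisfies*
$$\liminf_{X\to\infty}\operatorname{Av}_P(X)\ge 2/N^2 .$$

It follows at once from the next two statements.

**Theorem 2.** *For every $P\in E(K)$ we have $\lim_{X\to\infty}\operatorname{Av}_P(X)=\hat h_E(P)$.*

**Proposition 3.** *Under the hypotheses of Theorem 1, $\hat h_E(P)\ge2/N^2$.*

### Previous results

For $n=1$, Silverman [S1, Theorem B] proved that $\hat h_\omega(P_\omega)/h(\omega)\to\hat h_E(P)$ as $h(\omega)\to\infty$, and Tate [T] sharpened this. For $n\ge2$ the pointwise limit need not exist.

Wong [W1] proved Theorem 1 with a positive constant depending on the polynomial $\Delta$. He also proved that the limit superior is finite, and he stated Theorem 2 as a conjecture. In [W2] he records that even the existence of the limit is open. I know of no other proof of his theorem, and of no earlier proof of the conjecture.

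Wong's proof bounds heights from below in terms of the minimal discriminants of the fibres. It uses Silverman's partial result on Lang's height conjecture, the Kodaira–Néron theorem, a sieve for power-free values, Heath-Brown's determinant method, the Mason–Stothers theorem, Mazur's torsion theorem, and a Möbius inversion from integer to rational parameters. His method also bounds the heights of all non-torsion rational points on a positive proportion of fibres. That by-product is not part of the theorem, and we do not reprove it.

### What is new

The new contributions are Theorem 2 for $n\ge2$ and the resulting short proof of Theorem 1, whose constant depends only on $\deg\Delta$. We never consider the minimal discriminant or the torsion of a fibre. The only real counting argument is Lemma 4, which uses Lagrange interpolation and the divisor bound. Beyond the group law and the basic properties of heights, the only input about elliptic curves is the following textbook fact, which Wong also uses.

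**Kodaira–Néron** ([S2, VII.2.1 and VII.6.1], applied to the completion). *Let $v$ be a normalized discrete valuation of residue characteristic $0$ on a field. Let $y^2=x^3+ax+b$ be an elliptic curve over that field, with $v(a),v(b)\ge0$ and with $v(a)<4$ or $v(b)<6$. Then the rational points with nonsingular reduction form a subgroup of index at most $\max\{4,\,v(4a^3+27b^2)\}$.*

The proof of Theorem 2 follows the one-parameter argument of [S1] and [CS]. That argument needs $h(f(\omega))\approx(\deg f)\,h(\omega)$, which fails for $n\geq2$ because $f$ can have points of indeterminacy. We observe that a crude version holds for almost all $\omega$, and that this is enough.

## 2. Values of coprime polynomials

Eliminating a variable, as below, is a familiar step in the Ekedahl–Poonen sieve [Ek, P], which gives finer information about common factors. We need only a weak statement, and we prove it directly.

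**Lemma 4.** *Let $r\ge 0$, and let $F,G\in\mathbb Z[U_0,\dots,U_r]$ be nonzero with no nonconstant common factor. Suppose $d=\deg F\ge1$. Then all but $o(X^{r+1})$ of the $u\in\mathbb Z^{r+1}$ with $\|u\|\le X$ satisfy*
$$|F(u)|\ge X^{d-1/2}\qquad\text{and}\qquad\gcd(F(u),G(u))\le X^{1/2}.$$

*Proof.* Implied constants depend only on $F$ and $G$. Choose $v\in\mathbb Z^r$ such that the top-degree part of $F$ does not vanish at $(1,v)$. The substitution $U_i\mapsto U_i+v_iU_0$ $(i\ge1)$ permutes $\mathbb Z^{r+1}$ and changes norms by a bounded factor. So we may assume that the coefficient $c$ of $U_0^d$ in $F$ is nonzero, provided we count exceptions $u=(t,w)\in\mathbb Z\times\mathbb Z^r$ in a box $\|u\|\ll X$.

By Gauss's lemma, $F$ and $G$ are coprime in $\mathbb Q(U_1,\dots,U_r)[U_0]$. Clearing denominators in a Bézout identity gives a nonzero $R\in\mathbb Z[U_1,\dots,U_r]$ in the ideal $(F,G)$ of $\mathbb Z[U_0,\dots,U_r]$. Discard the $O(X^r)$ points with $R(w)=0$. It suffices to show that each remaining $w$ has $o(X)$ exceptional values of $t$, uniformly in $w$.

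*Size.* Write $F(t,w)=c\prod_{i=1}^d(t-\alpha_i)$ with $\alpha_i\in\mathbb C$. If $|F(t,w)|<X^{d-1/2}$, then $t$ lies within $X^{1-1/(2d)}$ of some $\alpha_i$. There are $o(X)$ such $t$.

*Common divisors.* Put $\eta=1/(2d^2)$. For every $t$, the gcd divides $R(w)$. This is a nonzero integer of size $X^{O(1)}$, so it has $O(X^{\eta/2})$ divisors. Fix a divisor $q>X^{1/2}$, and suppose that $q$ divides $F(t_i,w)$ for integers $t_0<\dots<t_d$. Lagrange's formula
$$c=\sum_{i=0}^d\frac{F(t_i,w)}{\prod_{j\ne i}(t_i-t_j)}$$
shows that $q$ divides $c\prod_{i<j}(t_j-t_i)$. Hence $X^{1/2}<|c|\,(t_d-t_0)^{d^2}$, so $t_d-t_0\gg X^\eta$. Thus $q$ divides $F(t,w)$ for only $O(X^{1-\eta})$ values of $t$ in our range. Summing over $q$ gives $O(X^{1-\eta/2})$ exceptions. ∎

## 3. The average converges

If $x(Q)=(p:q)$, then $x(2Q)=(\phi(p,q):\psi(p,q))$, where
$$\phi=p^4-2Ap^2q^2-8Bpq^3+A^2q^4,\qquad \psi=4q\,(p^3+Apq^2+Bq^3).$$
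With $\gamma(x)=x^3+Ax+B$, we have $\phi(x,1)=\gamma'(x)^2-8x\gamma(x)$, $\psi(x,1)=4\gamma(x)$ and $\phi(1,0)=1$. So for any values of $A,B$ in a field of characteristic $0$,
$$\text{the common zeros of $\phi,\psi$ in $\mathbb P^1$ are the multiple roots of }\gamma. \tag{1}$$

The next lemma is standard (see [Z] and [S1, Theorem A]). We include its proof for completeness.

**Lemma 5.** *There is a constant $C=C(A,B)$ such that*
$$|\hat h_\omega(Q)-h(x(Q))|\le C\,h(\omega)$$
*whenever $H(\omega)>1$, $\Delta(\omega)\ne0$ and $Q\in E_\omega(\mathbb Q)$.*

*Proof.* Let $\rho\in\mathbb Z[T]$ be the resultant of the binary quartics $\phi,\psi$. By (1), $\rho(\omega)\ne0$. Both $\rho p^7$ and $\rho q^7$ are linear combinations of $\phi,\psi$ whose coefficients are cubic forms in $p,q$ over $\mathbb Z[T]$. Let $e$ bound the $T$-degrees of all these polynomials.

Now specialize at $\omega$. Write $x(Q)=(p:q)$ with $p,q$ coprime integers, and put $M=\max(|p|,|q|)$. The integers $\Phi=u_0^e\phi(p,q)$ and $\Psi=u_0^e\psi(p,q)$ are $O(H(\omega)^eM^4)$. Let $\ell=u_0^{2e}\rho(\omega)$, a nonzero integer. Then $\ell p^7$ and $\ell q^7$ are combinations of $\Phi,\Psi$ with integer coefficients of size $O(H(\omega)^eM^3)$. Therefore $\gcd(\Phi,\Psi)$ divides $\ell$, and $\max(|\Phi|,|\Psi|)\gg|\ell|\,H(\omega)^{-e}M^4$. It follows that
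$$H(\omega)^{-e}M^4\ll H(x(2Q))\ll H(\omega)^eM^4 .$$
Since $h(\omega)\ge\log2$, this gives $|h(x(2Q))-4h(x(Q))|\le3C\,h(\omega)$ for a suitable $C$. Apply this to $2^jQ$, divide by $4^{j+1}$, and sum over $j\ge0$. ∎

**Proof of Theorem 2.** Primitive vectors have positive density in $\mathbb Z^{n+1}$, and a hypersurface contains only $O(X^n)$ vectors of norm at most $X$. Hence $\#\Omega_P(X)\gg X^{n+1}$. Say that a property holds for *almost all* $\omega$ if it fails for only $o(X^{n+1})$ elements of $\Omega_P(X)$.

Let $f=F/G\in K\cup\{\infty\}$, with $F,G$ coprime forms of degree $d$. Wherever $f$ is defined as a map to $\mathbb P^1$,
$$h(f(\omega))=\log\frac{\max(|F(u)|,|G(u)|)}{\gcd(F(u),G(u))}\le d\,h(\omega)+O_f(1). \tag{2}$$
If $d\ge1$, Lemma 4 gives $h(f(\omega))\ge(d-1)\log X\ge(d-1)h(\omega)$ for almost all $\omega$. The term $O_f(1)$ in (2) is at most $h(\omega)$ for all but finitely many $\omega$. So, in the case $d=0$ as well,
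$$|h(f(\omega))-d\,h(\omega)|\le h(\omega)\qquad\text{for almost all }\omega. \tag{3}$$

Fix $j\ge0$, and take $f=x(2^jP)$, of degree $d_j$. The duplication formula commutes with specialization, so $f(\omega)=x(2^jP_\omega)$ outside a hypersurface. Combine (3) with Lemma 5 for $Q=2^jP_\omega$, and divide by $4^jh(\omega)$:
$$\left|\frac{\hat h_\omega(P_\omega)}{h(\omega)}-\frac{d_j}{4^j}\right|\le\frac{C+1}{4^j}\qquad\text{for almost all }\omega. \tag{4}$$

The map $x(P)$ is defined at every $\omega\in\Omega_P(X)$. So by (2) and Lemma 5, the quotient $\hat h_\omega(P_\omega)/h(\omega)$ is bounded on $\Omega_P(X)$, independently of $X$. The exceptions to (4) therefore contribute $o(1)$ to the average, and
$$\limsup_{X\to\infty}\left|\operatorname{Av}_P(X)-\frac{d_j}{4^j}\right|\le\frac{C+1}{4^j}.$$
The constant $C$ does not depend on $j$, and $d_j/4^j\to\hat h_E(P)$. Letting $j\to\infty$ finishes the proof. ∎

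## 4. The lower bound for $\hat h_E$

We use the classical device of passing to a multiple of $P$ with everywhere nonsingular reduction, which also appears in [W1] and [W2]. Step 1 is a weak form of Davenport's inequality [D]. It is needed only to make the constant depend on $\Delta$ alone.

**Proof of Proposition 3.** Let $k$ be the least integer with $\deg A\le4k$ and $\deg B\le6k$. Since $E$ is not split, $A$ and $B$ are not both constant, so $k\ge1$.

*Step 1: $k\le\delta$.* Put $D=4A^3+27B^2$. Let a prime denote any one of the partial derivatives $\partial/\partial T_i$, and put $W=2AB'-3A'B$. Then
$$AD'-3A'D=27BW,\qquad BD'-2B'D=-4A^2W .$$
If $W\ne0$ for some $i$, then $AB\neq0$, and the identities give $\deg B\le\deg A+\delta$ and $2\deg A\le\deg B+\delta$. If $W=0$ for all $i$, they show that $A^3/D$ and $B^2/D$ have vanishing partial derivatives, and so are constant. In both cases $\deg A\le2\delta$ and $\deg B\le3\delta$. Hence $k\le\delta$.

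*Step 2: nonsingular reduction.* Let $S=\mathbb Q[U_0,\dots,U_n]$, and consider the forms $a=U_0^{4k}A$ and $b=U_0^{6k}B$ in $S$. Over the fraction field of $S$, the map $(x,y)\mapsto(U_0^{2k}x,U_0^{3k}y)$ identifies $E$ with
$$\widetilde E:\ y^2=x^3+ax+b .$$
No irreducible $\pi\in S$ satisfies both $\pi^4\mid a$ and $\pi^6\mid b$. Indeed, such a $\pi$ would be a form. If it were a scalar multiple of $U_0$, then $k$ would not be least. Otherwise $\pi(1,T)$ would contradict the minimality of $E$.

The form $4a^3+27b^2$ has degree $12k\le12\delta$. So at each $\pi$ the index in the Kodaira–Néron theorem is at most $12\delta$, and hence divides $N$. Therefore $Q=NP$ and all its multiples have nonsingular reduction on $\widetilde E$ at every $\pi$.

*Step 3: doubling causes no cancellation.* Since $P$ is not torsion, $2^jQ\ne O$ for all $j$. Write $U_0^{2k}x(Q)=F_0/G_0$, with $F_0,G_0$ coprime forms of degrees $m$ and $m-2k$. (If $x(Q)=0$, take $F_0=0$, $G_0=1$ and $m=2k$.) Since $G_0\neq0$, we have $m\ge2k\ge2$. Define
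$$F_{j+1}=\phi(F_j,G_j),\qquad G_{j+1}=\psi(F_j,G_j),$$
with $a,b$ in place of $A,B$. Then $F_j$ and $G_j$ are forms of degrees $4^jm$ and $4^jm-2k$, and $F_j/G_j=U_0^{2k}x(2^jQ)$.

These forms are coprime, by induction on $j$. Suppose $F_j,G_j$ are coprime and an irreducible $\pi$ divides both $F_{j+1}$ and $G_{j+1}$. By (1) over the residue field at $\pi$, the reduction of $(F_j:G_j)$ is a multiple root of the reduced cubic. Then $2^jQ$ reduces to the singular point, contrary to Step 2.

So in $x(2^jQ)=F_j/(U_0^{2k}G_j)$ at most the factor $U_0^{2k}$ cancels, and
$$4^jm-2k\le\deg x(2^jQ)\le4^jm .$$
Hence $N^2\hat h_E(P)=\hat h_E(Q)=m\ge2$. ∎

This completes the proof of Theorem 1.

## 5. Complements

Nothing in this section is used above.

**Concentration.** Taking $j$ large in (4) gives more than convergence of the mean. For every $\varepsilon>0$, almost all $\omega$ satisfy
$$\left|\hat h_\omega(P_\omega)/h(\omega)-\hat h_E(P)\right|<\varepsilon .$$

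**Integer parameters.** Wong also proves his lower bound for the average over $\omega\in\mathbb Z^n$. That average tends to $\hat h_E(P)$ too. Write a nonconstant $f$ as $F/G$ with $F,G\in\mathbb Z[T]$ coprime, so that $\deg f=\max(\deg F,\deg G)$. Apply Lemma 4 with $r=n-1$, interchanging $F$ and $G$ if necessary. This gives (3) for all but $o(X^n)$ of the $\sim(2X)^n$ integer points of $\Omega_P(X)$. The rest of the proof is unchanged.

**An absolute constant.** Wong observed that Lang's height conjecture over $\mathbb Q$ would make his constant independent of $E$. By Theorem 2, the known function field case suffices. Hindry and Silverman [HS] proved that there is an absolute $c_0>0$ with the following property (see also [El, §1.3]). Every non-torsion point on a nonconstant elliptic curve over $\mathbb C(t)$ has canonical height at least $c_0\deg\mathcal D$. Here $\mathcal D$ is the minimal discriminant divisor, whose degree is a positive multiple of $12$.

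**Corollary 6.** *For every $n$, every non-split $E$ and every non-torsion $P\in E(K)$, we have $\lim_{X\to\infty}\operatorname{Av}_P(X)\ge12c_0$.*

*Proof.* Choose algebraically independent $\alpha_0,\beta_0,\dots,\alpha_n,\beta_n\in\mathbb C$, and embed $K$ in $\mathbb C(t)$ by $T_i\mapsto(\alpha_i+\beta_it)/(\alpha_0+\beta_0t)$. This is restriction to a generic line of $\mathbb P^n$, which misses every subvariety of codimension at least two defined over $\mathbb Q$. So coprime forms restrict to coprime binary forms, and the embedding preserves degrees and canonical heights.

On a constant elliptic curve over $\mathbb C(t)$ every point is constant and has canonical height $0$. Since $\hat h_E(P)>0$ by Proposition 3, the curve $E$ is nonconstant over $\mathbb C(t)$. Thus $\hat h_E(P)\ge12c_0$, and Theorem 2 applies. ∎
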